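\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathbb E}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{Proof of the inverse cascade law in Charney-Hasegawa-Mima turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kolmogorov $3/2$ law is proved for the randomly forced
Charney-Hasegawa-Mima equation, with no hypothesis on the solution. The flow
fills a large free-slip rectangular basin of generic shape. The deformation
wavenumber is arbitrary, Navier--Stokes included. When dissipation is absent
from an arbitrarily wide range of scales, a stationary state is shown to exist
and to obey both the $3/2$ law and the $1/8$ law of the direct cascade, with
explicit errors independent of the deformation wavenumber. The same bounds are
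approached with hyperviscosity and hypofriction of high order, and in a flow
started from rest without large scale friction. The proof rests on the
instability of the vortex arrays in which energy could otherwise be stored.
\end{abstract}
\maketitle

Two-dimensional turbulence carries energy from the scale of the forcing toward
larger ones, as Fj{\o}rtoft and Kraichnan anticipated from the conservation of
energy and enstrophy \cite{F53,K67}. The sharpest signature of this cascade is
the law $S_3(\ell)=\frac32\varepsilon\ell$ for the third-order longitudinal
structure function, where $\varepsilon$ is the energy input \cite{BLY}.
Boffetta, De Lillo and Musacchio \cite{BDM} extended it to the
Charney-Hasegawa-Mima (CHM) model of geostrophic and drift-wave turbulence
\cite{CHM},
\begin{equation}
\partial_t q=J(\psi,q)-Dq+F,\qquad q=M\psi,\qquad M=\lambda^2-\nabla^2 .
\label{chm}
\end{equation}
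Here $J$ is the Jacobian, $D$ the damping, $F$ the forcing, and the velocity
is ${\bf v}=(\partial_y\psi,-\partial_x\psi)$. They noticed that the
deformation wavenumber $\lambda$ drops out of the flux, and they tested the law
numerically for $\lambda\to\infty$.

These derivations presuppose that the cascade takes place. So do their rigorous
versions, due to Bedrossian, Coti Zelati, Punshon-Smith and Weber for
$\lambda=0$ \cite{BCPW} and to Jiao and Wang for CHM \cite{JW}, which assume an
unproved property of the solutions called weak anomalous dissipation.
Unconditional flux laws are known for simpler systems, such as passive scalars
\cite{BBPS} and the Burgers equation \cite{GK}.

The difficulty persists when the inertial range is strictly free of
dissipation. Fj{\o}rtoft's argument then fixes the fluxes of any stationary
state, but energy might accumulate in the undamped modes so that no such state
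exists. This question was raised by Elgindi, Hu and \v{S}ver\'ak \cite{EHS}.
Existence has been proved in finite dimension, for Galerkin truncations of
Navier--Stokes with four undamped modes \cite{BL} and for generic quadratic
nonlinearities \cite{BBCL}.

In this Letter we prove existence for the untruncated equation (\ref{chm}) in a
rectangular basin, for every $\lambda\ge0$ and an inertial range of any width.
The $3/2$ law follows with explicit errors. To our knowledge, this is its first
proof without an assumption on the solution, even for $\lambda=0$. We follow
the strategy of \cite{BL,BBCL} and show that a flow of large amplitude cannot
avoid dissipation for long. The new ingredients are the instability of
rectangular vortex arrays for all cell shapes and all $\lambda$, and an escape
estimate that holds in infinite dimension, uniformly in the damping.

The basin has sides $L_x,L_y$ and free-slip walls. We extend $\psi$ to a
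periodic function, odd in $x$ and in $y$, and write $\langle\cdots\rangle$ for
the average over a period. The modes are $e_j=2\sin ax\,\sin by$, with
$a=m\pi/L_x$, $b=n\pi/L_y$ and $m,n\ge1$, ordered by $k_j^2=a^2+b^2$. We take
$(L_x/L_y)^2$ irrational, so that the $k_j$ are distinct. The inviscid
invariants are the total energy and enstrophy
\begin{equation}
E=\sum_jE_j,\qquad Z=\sum_jk_j^2E_j,\qquad
E_j=\tfrac12(k_j^2+\lambda^2)\psi_j^2 ,
\end{equation}
and $\|q\|^2=\langle q^2\rangle=2(Z+\lambda^2E)$.

The forcing is white in time: $F=\dot W$, where $W=\sum\sigma_j\beta_j(t)e_j$
and the $\beta_j$ are independent Brownian motions. It feeds mode $j$ at the
rate $\varepsilon_j=\sigma_j^2/[2(k_j^2+\lambda^2)]$. We require all
$\varepsilon_j$ to be positive, though they may be concentrated as sharply as
one wishes around one wavenumber. The following sums are assumed finite and
define the inputs and the forcing scales:
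\begin{equation}
\varepsilon=\sum\varepsilon_j,\quad
\eta=\varepsilon k_f^2=\sum k_j^2\varepsilon_j,\quad
\varepsilon\ell_f^2=\sum k_j^{-2}\varepsilon_j,\quad
\eta k_F^2=\sum k_j^4\varepsilon_j .
\end{equation}
The inertial range $\cI$ is the set of modes with $k_\alpha<k_j<k_d$. The
damping is diagonal, $De_j=d_je_j$ with $d_j\ge0$, and for some $s>1$ and
$0<\nu\le1$ (in a fixed unit of time)
\begin{equation}
d_j\ge\nu\,(k_j/k_d)^{2s}\qquad\text{for }j\notin\cI .
\label{damp}
\end{equation}
Put $\|f\|_s^2=\sum(k_j/k_d)^{2s}f_j^2$ and $B(g,h)=J(M^{-1}g,h)$. The H\"older
and Sobolev inequalities give
\begin{equation}
|\langle fB(g,h)\rangle|=|\langle hB(g,f)\rangle|\le C\|f\|_s\|g\|\,\|h\| .
\label{tri}
\end{equation}
Hence (\ref{chm}) is locally monotone in the sense of \cite{LR}. Every initial
$q\in L^2$ generates a unique solution, which is continuous in time and in the
initial datum and obeys It\^o's formula for $E$ and $Z$.

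We first express the structure function through the spectral transfer. The
nonlinearity supplies mode $j$ with energy at the rate
$T_j=\psi_j\langle e_jJ(\nabla^2\psi,\psi)\rangle$. As in \cite{BDM}, this is
the same functional of the velocity for all $\lambda$. Let $S$ and $V$ be the
averages of $(\delta v_L)^3$ and $|\delta{\bf v}|^2\delta v_L$ over position
and over the direction of the separation $\ell$. The K\'arm\'an--Howarth--Monin
identity and incompressibility read \cite{Frisch,BLY}
\begin{equation*}
\frac{(\ell V)'}{4\ell}=\sum_jT_jJ_0(k_j\ell),\qquad
V=\frac{(\ell^3S)'}{3\ell^2},
\end{equation*}
where $J_0$, and $J_2$ below, are Bessel functions. No isotropy is assumed,
since the isotropic identities apply to a randomly translated, rotated and
reflected copy of any periodic field. Two integrations give (compare \cite{XB})
\begin{equation}
S(\ell)=\tfrac32\,\ell\sum_jT_j\Phi(k_j\ell),\qquad\Phi(z)=8J_2(z)/z^2 .
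\label{khm}
\end{equation}
This extends from smooth fields to all $q\in L^2$, because
$\sum|T_j|\le C\|q\|^3$ by (\ref{tri}). The function $\Phi$ is the mean of
$\cos zt$ with weight $(1-t^2)^{3/2}$ on $[-1,1]$. Therefore
\begin{equation}
|\Phi|\le 8/z^2,\qquad 0\le1-\Phi\le\min(2,z^2/12),\qquad
|\Phi-1+z^2/12|\le z^4/384 .
\label{phi}
\end{equation}

Suppose for a moment that there is a stationary state with
$\overline{\|q\|^3}<\infty$, the bar denoting the ensemble mean, and set
$S_3=\overline S$. By It\^o's formula the losses $\Delta_j=2d_j\overline{E_j}$
satisfy
\begin{equation}
\overline{T_j}=\Delta_j-\varepsilon_j,\qquad\Delta_j\ge0,\qquad
\sum\Delta_j=\varepsilon,\qquad\sum k_j^2\Delta_j=\eta .
\label{bal}
\end{equation}
The modes with $k_j\ge k_d$ thus lose at most $\eta/k_d^2$ in total, and those
with $k_j\le k_\alpha$ at most $\varepsilon$. Let
$\Delta_\cI=\sum_{j\in\cI}\Delta_j$. If $\Delta_\cI=0$, inserting (\ref{phi})
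in $S_3=\frac32\ell\sum(\varepsilon_j-\Delta_j)[1-\Phi(k_j\ell)]$ gives, for
all $\ell>0$,
\begin{align}
\left|\frac{S_3(\ell)}{\frac32\varepsilon\ell}-1\right|
&\le\frac{8\ell_f^2}{\ell^2}+\frac{k_\alpha^2\ell^2}{12}+\frac{2k_f^2}{k_d^2},
\label{inv}\\
\left|\frac{S_3(\ell)}{\frac18\eta\ell^3}-1\right|
&\le\frac{k_F^2\ell^2}{32}+\frac{24}{k_d^2\ell^2}+\frac{k_\alpha^2}{k_f^2}.
\label{dir}
\end{align}
In general one adds $2\Delta_\cI/\varepsilon$ to the first bound and
$k_d^2\Delta_\cI/\eta$ to the second. What has to be proved is that energy is
neither stored nor lost in $\cI$.

\stat{Theorem} {\it Given $\lambda\ge0$ and $k_\alpha>0$, there is a length
$L_0$ such that the following holds in every basin with $L_x,L_y\ge L_0$ and
$(L_x/L_y)^2$ irrational, for every $k_d>k_\alpha$ and every forcing as above.
Under (\ref{damp}) stationary states exist, and each of them satisfies
\begin{equation}
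\Big(\overline{\|q\|^3}\Big)^{2/3}\le
C\Big[\frac1\nu\ln\frac2\nu+\max_{j\le j_0}d_j^2\Big],
\label{main}
\end{equation}
with $C$ and $j_0$ independent of $\nu$ and of the rates $d_j$. Moreover:

(a) If $d_j=0$ in $\cI$, every stationary state obeys (\ref{inv}) and
(\ref{dir}).

(b) If $d_j=\nu[(k_j/k_d)^{2p}+(k_\alpha/k_j)^{2p}]$ for all $j$, with
$\nu=e^{-p^2}$, every stationary state obeys (\ref{inv}) and (\ref{dir}) up to
an error that vanishes as $p\to\infty$, uniformly in $\ell$.

(c) Suppose instead that $d_j=0$ for all $k_j<k_d$, that (\ref{damp}) holds for
$k_j\ge k_d$, and that the fluid starts from rest. Let $S_3$ be the mean of $S$
over the ensemble and over $0<t'<t$, with weight $2(t-t')/t^2$. Then
(\ref{inv}) and (\ref{dir}) hold up to an error that vanishes as $t\to\infty$,
uniformly in $\ell$.}

\medskip
Some condition on the forcing is necessary: a single undamped mode forced from
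rest grows without bound and has $S_3=0$. We begin the proof by showing that
single modes are the only inviscid flows confined to $\cI$. For Euler flow on
the square torus the corresponding classification is due to \cite{EHS}, whose
convex hull argument we adapt.

\stat{Lemma 1} {\it A nonzero solution of $\partial_tq=J(\psi,q)$ that involves
finitely many modes during a time interval is a constant multiple of one
$e_j$.}

\smallskip\noindent{\it Proof.}
The amplitudes are analytic in time. At a generic time, therefore, the set $U$
of wavevectors of $\psi$ contains those of $J(\psi,\nabla^2\psi)$. It is
symmetric about both axes and does not lie on a line. Let $K=\max_U|{\bf k}|$
and $w=(\nabla^2+K^2)\psi$, so that $J(\psi,w)=J(\psi,\nabla^2\psi)$. Suppose
that the set $U'=\{{\bf k}\in U:|{\bf k}|<K\}$ of wavevectors of $w$ is not
empty.

For all but finitely many unit vectors ${\bf n}$, the function
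${\bf n}\cdot{\bf k}$ has unique maximizers ${\bf k}\in U$ and
${\bf k}'\in U'$, with positive maxima $h$ and $h'$. The vector
${\bf k}+{\bf k}'$ is not in $U$, and its coefficient in $J(\psi,w)$ is a
nonzero multiple of ${\bf k}\times{\bf k}'$. Hence ${\bf k}'$ is parallel to
${\bf k}$. The ratio $h'/h$ is then a continuous function of ${\bf n}$ with
finitely many values, so it is a constant $r\in(0,1)$.

Now take ${\bf n}$ normal to an edge of the convex hull of $U$, with
coordinates $x'$ along ${\bf n}$ and $y'$ across it. The edge misses $U'$, so
it carries exactly two points of $U$. The extreme parts of $\psi$ and $w$ have
the form $e^{ihx'}f(y')$ and $e^{irhx'}g(y')$. Their Jacobian must vanish,
which means $fg'=rf'g$. Being a sum of two exponentials, $f$ has a simple
complex zero. The nonzero entire function $g$ would vanish there to the
fractional order $r$, which is absurd. Thus $U$ lies on a circle, and the $k_j$
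being distinct, $\psi$ is a single mode. A single mode is steady. $\Box$

\medskip
Each mode is a checkerboard of counter-rotating vortices. Let it be
$\Psi=\sin X\sin Y$, with $X=ax$, $Y=by$, $K^2=a^2+b^2$ and
$\mu=K^2+\lambda^2$. Inviscid perturbations of $q$ evolve with the operator
\begin{equation}
\cL=\cT G,\qquad\cT=J(\Psi,\cdot),\qquad
G=1-\mu M^{-1}=\frac{k^2-K^2}{k^2+\lambda^2}.
\end{equation}
Here $\cT$ is skew-adjoint and $\cL-\cT$ is compact. For $\lambda=0$,
instabilities of cellular flows have been proved by averaging in strongly
oscillating cases \cite{FVY}, and for the Taylor--Green vortex and certain
rescalings of it in \cite{CCDV}. We need all shapes and all $\lambda$.

\stat{Lemma 2} {\it If $L_0=L_0(\lambda,k_\alpha)$ is large enough, then for
every mode with $K\ge k_\alpha$ both $\cL$ and $-\cL$ have an eigenvalue with
positive real part in the basin.}

\smallskip\noindent{\it Proof.}
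Since $\cL^*G=-G\cL$, it suffices to treat $\cL$. We may assume $b\le a$ and
choose units with $a=1$. With $\rho=b^2\le1$, the wave $e^{i(\xi X+lY)}$ has
$k^2=\xi^2+\rho l^2$, and $\mu\ge K^2=1+\rho$.

We first set up tests for a real unstable eigenvalue. They combine Lin's
dispersion operator \cite{Lin}, a reduction to a finite matrix as in
\cite{CCDV}, and the index count of Jones and Grillakis \cite{JG}. Consider an
invariant class of Bloch waves on the plane, spanned by modes with $k\neq0$.
Let $N$ project on the modes with $k\le K$. Let $P$ project on $\ker\cT$, the
functions that within each cell depend on $\Psi$ alone. For $\gamma>0$ define
\begin{equation}
R_\gamma=\gamma(\gamma-\cT)^{-1},\qquad
H_\gamma=M-\mu+\mu N+\mu R_\gamma,\qquad
\Lambda(\gamma)=1-\mu NH_\gamma^{-1}N,
\end{equation}
the last being a finite matrix on the range of $N$. The operator $M-\mu+\mu N$
is positive with compact inverse. The contraction $R_\gamma$ has nonnegative
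real part and tends strongly to $P$ as $\gamma\to0$ and to $1$ as
$\gamma\to\infty$. Thus $\Lambda$ is continuous on $[0,\infty]$, and
$\Lambda(\infty)=M/(M+\mu)>0$. If $\Lambda(\gamma)v=0$ with $v\ne0$, then
$\zeta=MH_\gamma^{-1}v$ satisfies $G\zeta=-\mu R_\gamma M^{-1}\zeta$, that is,
$\cL\zeta=\gamma\zeta$.

Since $O^*O$ and $OO^*$ have the same nonzero eigenvalues for any compact $O$,
the numbers of negative and of zero eigenvalues are the same for $\Lambda(0)$,
for $H_0-\mu N=M-\mu(1-P)$, and for the quadratic form of $G$ on $\ker P$.
Consequently, if $G$ is invertible and there is a function $h$ with
\begin{equation}
\cT h=0,\qquad\langle h^*G^{-1}h\rangle<0,
\label{test}
\end{equation}
then $\Lambda(0)$ has a positive eigenvalue. Otherwise $G\le0$ on a subspace of
$\ker P$ of dimension ${\rm rank}\,N$. Adjoining $G^{-1}h$, a negative
direction that is $G$-orthogonal to $\ker P$, would then exceed the number of
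negative eigenvalues of $G$.

Suppose further that no mode of the class has $k=K$, and that the class is
preserved by the reflection $\cR$ in the midline of a row of cells. This
reflection commutes with $M$ and anticommutes with $\cT$, so
$\cR\Lambda(\gamma)$ is Hermitian. Let $N_e$ and $N_o$ count the even and odd
modes with $k<K$. At $\gamma=\infty$, $\cR\Lambda$ has $N_e$ positive and $N_o$
negative eigenvalues. In the classes used below, odd functions are odd in every
cell and so lie in $\ker P$. Hence $\cR\Lambda(0)$ is positive on its odd
block. An eigenvalue of $\cR\Lambda$ must therefore vanish at some $\gamma>0$
if

(i) $N_o>N_e$; or

(ii) $N_o\ge N_e$ and (\ref{test}) has a solution; or

(iii) $G<0$ on an even subspace of $\ker P$ of dimension $N_o+1$.

\noindent
Five cases cover all parameters. In them $(X_c,Y_c)$ is the center of the cell
containing $(X,Y)$, and $\kappa>0$ is a Bloch exponent, taken small in Cases
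2--4. In Cases 1--4 the integers $j,l$ have even sum.

\smallskip{\it Case 1: $\rho<1/16$.} Take the class
$e^{i(\kappa+j)X}\sin lY$, with $\cR:Y\to\pi-Y$ and $\kappa=1/m$. For large
$L_0$ we have $\kappa\le1/10$. These waves have the wavenumbers of basin modes
other than $\Psi$, so none has $k=K$. The even modes with $k<K$ have $j=-1$,
$l$ odd and $\rho(l^2-1)<2\kappa-\kappa^2$. The odd ones have $j=0$, $l$ even
and $\rho(l^2-1)<1-\kappa^2$. Let $l_0\ge1$ be the largest $l$ of the first
kind. Then $l_0+3$ is of the second kind. For $l_0=1$ this is because
$15\rho<0.99$, and for $l_0\ge3$ because
$\rho[(l_0+3)^2-1]\le\frac{35}8\rho(l_0^2-1)<\frac78$. So (i) holds. The part
of the eigenfunction that is odd in $X$ is a nonzero eigenfunction in the
basin.

\smallskip{\it Case 2: $1/16\le\rho<1/3$, with $\rho\ge1/6$ or $\mu\ge6/5$.} In
the same class $N_e=1$ and $N_o\ge1$. Take
$h=e^{i\kappa X_c}(\frac65\Psi+\frac{\pi^2}{20}\,{\rm sgn}\,\Psi)$. Up to
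phases, its coefficients are
\begin{equation*}
h_{\xi l}=\frac{12}{5\pi}\,\frac{\cos(\pi\xi/2)}{1-\xi^2}\,\delta_{l1}
+\frac2{5l}\,\frac{\sin(\pi\xi/2)}{\xi},\qquad
\xi=\kappa+j,\quad j,l\text{ odd}.
\end{equation*}
They are even in $\xi$, and $h_{\xi1}=1-\frac7{10}(\xi-1)+O((\xi-1)^2)$. In
$\langle h^*G^{-1}h\rangle=\frac12\sum h_{\xi l}^2[1+\mu/(k^2-K^2)]$, the poles
of the two terms $j=\pm1$, $l=1$ cancel as $\kappa\to0$. The limit is
\begin{equation*}
1-\frac{19}{20}\mu+\frac4{25}{\sum}'\frac1{j^2l^2}
\Big[1+\frac{\mu}{j^2-1+\rho(l^2-1)}\Big],
\end{equation*}
summed over positive odd $(j,l)\ne(1,1)$. We drop $\rho(l^2-1)$ when $j\ge3$
and use the sums over odd integers $\sum l^{-2}=\pi^2/8$ and
$\sum_{l\ge3}[l^2(l^2-1)]^{-1}=5/4-\pi^2/8$. The limit is then at most
\begin{equation*}
1.0836-\mu\,[\,0.95-0.00261\,(\rho^{-1}+1.234)\,].
\end{equation*}
This decreases in $\rho$ and in $\mu$, and is below $-0.002$ at
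$(\rho,\mu)=(\frac16,\frac76)$ and at $(\frac1{16},\frac65)$. So (ii) holds.

\smallskip{\it Case 3: $1/16\le\rho<1/6$ and $\mu<6/5$.} Take the class
$\cos(jX)\,e^{i(\kappa+l)Y}$, with $\cR:X\to\pi-X$. Here $N_o=1$. The even
functions $e^{i\kappa Y_c}\sin2Y$ and $e^{i\kappa Y_c}(\cos2Y-\cos2X)$ lie in
$\ker P$, since in each cell the first is odd about the other midline and the
second about a diagonal. Discard the contribution of the mode $j=l=0$, which is
nonpositive. As $\kappa\to0$ the form of $G$ on their span becomes diagonal,
with entries $\frac12G_{02}$ and $\frac12(G_{02}+G_{20})$, where
\begin{equation*}
G_{02}=-\frac{1-3\rho}{\mu-1+3\rho},\qquad G_{20}=\frac{3-\rho}{\mu+3-\rho}.
\end{equation*}
Both entries are negative when $\mu<(1-3\rho)(3-\rho)/(1+\rho)$. For
$\rho\le1/6$ the right side is at least $17/14>6/5$. So (iii) holds.

\smallskip{\it Case 4: $\rho\ge1/3$ and $\lambda>0$.} Take the class
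$e^{i(\kappa+j)X}\cos lY$, with $\cR:Y\to\pi-Y$. The only modes with $k<K$ are
$(j,l)=(0,0)$ and $(-1,1)$, so $N_e=N_o=1$. The function $h=e^{i\kappa X_c}$
contains only modes with $l=0$, and its norm concentrates on $j=0$ as
$\kappa\to0$. Hence $\langle h^*G^{-1}h\rangle\to-\lambda^2/K^2$, and (ii)
holds.

\smallskip{\it Case 5: $\rho\ge1/3$ and $\lambda=0$.} Take the real class
$\sin(jX/2)\sin(lY/2)$ with $j,l$ odd. It suffices to show that
$\det\Lambda(0)<0$. (Real instabilities of rescaled Taylor--Green vortices are
also found in \cite{CCDV}.) The modes with $k\le K$ are $(1,1)$ and, if
$\rho\le3/5$, $(1,3)$. Subtract from the mode $(1,1)$ its average over the
midline reflections of each cell. The remainder $\zeta$ lies in $\ker P$ and
retains a fraction $f=1-(\frac12+\frac1\pi)^2>0.33$ of the squared norm. That
mode has $K^2/k^2=4$, so $\langle\zeta G\zeta\rangle\le(1-4f)\|\zeta\|^2<0$.
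Thus $\Lambda(0)$ has a negative eigenvalue, which settles $\rho>3/5$.

For $\rho<3/5$ put $\chi=\rho/(1+\rho)\in[\frac14,\frac38)$, so that
$G^{-1}_{jl}=1+4/[(1-\chi)j^2+\chi l^2-4]$. Then $G^{-1}_{11}=-\frac13$,
\begin{equation*}
G^{-1}_{13}+G^{-1}_{31}=2-\frac8{(3-8\chi)(5-8\chi)}\le-\frac23,
\end{equation*}
and all other entries are at most $\frac73$. The function $h=2|\Psi|$ has unit
norm and weight $w_jw_l$ on the mode $(j,l)$, where
$w_j=64/[\pi^2(j^2-4)^2]$. Therefore
\begin{equation*}
\langle hG^{-1}h\rangle\le\tfrac73-\tfrac83w_1^2-\tfrac{16}3w_1w_3<-0.04 ,
\end{equation*}
and the second eigenvalue of $\Lambda(0)$ is positive. At $\rho=3/5$ we apply
the argument following (\ref{test}) with $G_{13}=0$ replaced by a small
negative number, which only lowers $G$.

\smallskip
It remains to bring Cases 2--5 from the plane into the basin. In the variables
$X,Y$, with the Bloch factor removed, $\cL/b$ is a fixed skew-adjoint operator
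plus a bounded one. The latter depends continuously in norm on $\rho$, on
$\lambda/a$ and on the noninteger Bloch vector. Unstable eigenvalues are
isolated, so they persist under small changes of these parameters. Now
$(\rho,\lambda/a)$ lies in the compact set
$[\frac1{16},1]\times[0,\sqrt2\lambda/k_\alpha]$. Each array therefore has a
disc of unstable Bloch vectors whose radius is bounded below. For large $L_0$
both $m$ and $n$ are large, and the disc contains a point $(j/m,l/n)$ with
$2j/m$ and $2l/n$ noninteger. The corresponding eigenfunction has periods
$2L_x$ and $2L_y$, and its four mirror images have disjoint spectra. Its part
odd in $x$ and $y$ is a nonzero eigenfunction in the basin. $\Box$

\medskip
We next show that the noise triggers these instabilities. Let $A=\|q(0)\|$ be
large and set $u(\tau)=q(\tau/A)/A$. With rescaled Brownian motions,
\begin{equation}
du=[B(u,u)-A^{-1}Du]\,d\tau+A^{-3/2}dW,\qquad\|u(0)\|=1 .
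\label{resc}
\end{equation}
Writing $Q(\tau)=\int_0^\tau\langle uDu\rangle$ and $\Sigma=\sum\sigma_j^2$, we
have
\begin{equation}
\|u\|^2-1+2Q/A=A^{-3}\Sigma\tau+2A^{-3/2}\int_0^\tau\langle u\,dW\rangle .
\label{ito}
\end{equation}
Let $\tau_*=C_0\ln A$. Call a path {\it typical} if $A^{-3/2}\|W\|$ and the
modulus of the right side of (\ref{ito}) stay below $\delta$ up to time
$\tau_*$. By Doob's inequality, the probability of this tends to one as
$A\to\infty$, uniformly in $D$ and $u(0)$. Call a path {\it quiet} if it is
typical and $Q(\tau_*)\le\nu\delta$.

\stat{Lemma 3} {\it There are constants $\delta<1/6$, $C_0$ and $A_0$,
independent of $\nu$ and $D$, with the following property. If $A\ge A_0$ and
$d_j\le\delta A$ for $j\le1/\delta$, then with probability at least $1/2$ the
path is typical but not quiet.}

\smallskip\noindent{\it Proof.}
Let $z$ be the part of $u$ outside $\cI$. On a quiet path, by (\ref{damp}) and
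(\ref{ito}),
\begin{equation}
\big|\,\|u\|^2-1\big|\le3\delta,\qquad\int_0^{\tau_*}\|z\|_s^2\,d\tau\le\delta .
\label{quiet}
\end{equation}
Take any sequence of quiet paths with $\delta\to0$, each restricted to a unit
time interval, with $A$, $\nu$ and $D$ allowed to vary. Every coefficient $u_j$
is equicontinuous along the sequence, since $\langle e_jB(u,u)\rangle$ is
bounded while its damping and noise tend to zero. A subsequence therefore
converges weakly, uniformly in time. By (\ref{quiet}) it also converges
strongly in $L^2$ of space and time. The limit has unit norm, is supported in
$\cI$ and solves the inviscid equation. By Lemma 1 it equals $\pm e_j$ with
$j\in\cI$. Since the norms converge, the convergence is strong and uniform in
time.

Using overlapping intervals, we conclude that for small $\delta$ a quiet path
stays arbitrarily close to one state $e=\pm e_j$ on all of $[0,\tau_*]$. This
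state is determined by $u(0)$. By (\ref{quiet}), $\int\|u-e\|_s\,d\tau$ over
any interval of fixed length also tends to zero with $\delta$.

Let $\cL=\cT+\mathcal K$ be the linearization at $e$, where $\cT=B(e,\cdot)$
and $\mathcal K=B(\cdot,e)$ is compact. The operator $e^{\tau\cL}$ is unitary
plus compact. By Lemma 2 there are a nonzero spectral projection $\Pi$ of
finite rank and rates $0<\gamma<\gamma'$ such that, for $\tau\ge0$,
\begin{equation}
\|e^{\tau\cL}(1-\Pi)\|\le Ce^{\gamma\tau},\qquad
\|e^{\tau\cL}\Pi\zeta\|\ge ce^{\gamma'\tau}\|\Pi\zeta\| .
\label{dich}
\end{equation}
Choose $i$ with $\Pi e_i\ne0$. There are finitely many states $e$, so all
constants can be taken common to them.

We now compare two nearby paths, a device also used for escape from saddle
points in optimization \cite{Jin}. Let $g=\beta_i(1)$ and let $g'$ be an
independent standard Gaussian. Let $u'$ be the solution with the same initial
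datum and with $\beta_i$ replaced by $\beta_i+(g'-g)\min(\tau,1)$. Given the
part of the noise independent of $g$, the paths $u$ and $u'$ are independent
and identically distributed. Their difference $\zeta=u'-u$ obeys
\begin{equation}
\partial_\tau\zeta=\cL\zeta+B(\phi,\zeta)+B(\zeta,\phi)-A^{-1}D\zeta
+r\,e_i{\bf 1}_{\tau<1},
\label{diff}
\end{equation}
where $\phi=\frac12(u+u')-e$ and $r=A^{-3/2}\sigma_i(g'-g)$. By (\ref{tri}),
\begin{equation}
\tfrac12\partial_\tau\|\zeta\|^2\le\langle\zeta\,\mathcal K\zeta\rangle
+C\|\phi\|_s\|\zeta\|^2+|r|\,\|\zeta\|\,{\bf 1}_{\tau<1}.
\label{en}
\end{equation}

Suppose both paths are quiet. On an interval of fixed length, (\ref{en}) bounds
$\zeta$ by its initial value and the source. Normalize these data and let
$\delta\to0$. As before, a subsequence of $\zeta$ converges weakly at each
time, and the limit solves (\ref{diff}) without the terms in $\phi$ and $D$.
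The limit is given by the semigroup $e^{\tau\cL}$, because trigonometric
polynomials form a core for $\cL^*$. We use this twice.

On $[0,1]$, $\zeta(1)/r$ is bounded and converges weakly to
$\int_0^1e^{\tau\cL}e_i\,d\tau$. The projection of this limit,
$\cL^{-1}(e^{\cL}-1)\Pi e_i$, is nonzero. Hence, for small $\delta$,
$\|\Pi\zeta(1)\|\ge c|r|$, and $\zeta(1)$ lies in the cone
$\|\Pi\zeta\|\ge\theta\|\zeta\|$ for some fixed $\theta\in(0,\frac12]$.

Next consider a later interval of length $\tau_0$, on which $\zeta$ starts in
the cone with unit norm. Let $\zeta_0$ be the weak limit of its initial value
and $\zeta_1$ its final value. Then $\Pi\zeta_1\to e^{\tau_0\cL}\Pi\zeta_0$.
Since $\mathcal K$ is compact, we can pass to the limit in the time integral of
(\ref{en}) and compare with the same identity for the limit. This gives
$\limsup\|\zeta_1\|^2\le1+\|e^{\tau_0\cL}\zeta_0\|^2$, and so
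\begin{equation*}
\limsup\|\zeta_1\|\le1+Ce^{\gamma\tau_0}+\|e^{\tau_0\cL}\Pi\zeta_0\| .
\end{equation*}
With the constants of (\ref{dich}), fix $\tau_0$ so that
$c\,\theta e^{\gamma'\tau_0}\ge3(1+Ce^{\gamma\tau_0})$. For small enough
$\delta$, every such interval then returns $\zeta$ to the cone and at least
doubles $\|\Pi\zeta\|$.

Choose $C_0$ so that these doublings multiply $\|\Pi\zeta\|$ by $A^2$ before
time $\tau_*$. As $\|\zeta\|\le3$, two quiet paths must have $|r|\le CA^{-2}$,
that is, $|g-g'|\le CA^{-1/2}$. By Jensen's inequality,
\begin{equation*}
{\rm Prob}(u\text{ quiet})^2\le{\rm Prob}(u\text{ and }u'\text{ quiet})
\le CA^{-1/2},
\end{equation*}
and it remains to take $A_0$ large. $\Box$

\medskip
We can now prove the Theorem. In the original variables It\^o's formula gives
\begin{equation*}
\EE\|q(T)\|^4\le A^4+\EE\int_0^T\|q\|^2
\big[6\Sigma-4\langle qDq\rangle\big]dt .
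\end{equation*}
Take $T=C_0A^{-1}\ln A$, which is at most one if $A_0$ is large. On the event
of Lemma 3, $\|u\|^2\ge1/2$ until $Q$ reaches $\nu\delta$. Therefore
\begin{equation}
\EE\|q(T)\|^4\le A^4-\nu\delta A^3+C_1A^2T .
\label{drift}
\end{equation}
Let $j_0=\lfloor1/\delta\rfloor$. Choose
$A_1\ge\max(3,A_0,\delta^{-1}\max_{j\le j_0}d_j)$ such that
$\nu\delta A_1^2\ge(C_1+1)C_0\ln A_1$. This is possible with $A_1^2$ bounded by
the right side of (\ref{main}). Since $A/\ln A$ increases, (\ref{drift}) is at
most $A^4-TA^3/A_1$ for $A\ge A_1$. For $A<A_1$ take $T=1$ and drop the
dissipation. As $\EE\|q(t)\|^3\le C(A^3+1)$ for $t\le1$, in both cases
\begin{equation*}
\EE\|q(T)\|^4+\frac c{A_1}\,\EE\int_0^T\|q\|^3dt\le A^4+CA_1^2T .
\end{equation*}
Apply this at the stopping times $t_{n+1}=t_n+T(\|q(t_n)\|)$, which tend to
infinity because paths are locally bounded. Summing up to the first $t_n\ge t$
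yields, for every initial condition,
\begin{equation}
\limsup_{t\to\infty}\frac1t\int_0^t\EE\|q\|^3dt'\le CA_1^3 .
\label{avg}
\end{equation}
The time average of $\EE\langle qDq\rangle$ is bounded by It\^o's formula, and
hence so is that of $\EE\|q\|_s^2$. The Krylov--Bogoliubov theorem provides a
stationary state. For any stationary state, we apply (\ref{avg}) to bounded
truncations of $\|q\|^3$ and integrate over the initial condition with Fatou's
lemma. This gives $\overline{\|q\|^3}\le CA_1^3$, which is (\ref{main}).

In case (a), $\Delta_\cI=0$. In case (b), (\ref{damp}) holds with $s=2$ for
$p\ge2$, and $\max_{j\le j_0}d_j\to0$. As $\cI$ is finite, its modes have
$d_j\le2\nu\omega^{2p}$ for some $\omega<1$. Then (\ref{main}) gives
$\Delta_\cI\le Cp^2\omega^{2p}\to0$.

In case (c), an integration by parts in time shows that (\ref{bal}) holds for
the weighted averages, with
$\Delta_j=2d_j\overline{E_j}+2t^{-2}\int_0^t\EE E_j\,dt'$. Let $q_\cI$ be the
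part of $q$ in $\cI$ and fix $\vartheta>0$. In the proof of Lemma 3, let $z$
now be the part with $k_j\ge k_d$. Quiet paths stay close to a single mode, and
for small $\delta$ this mode belongs to $\cI$ whenever
$\|q_\cI(0)\|\ge\vartheta A$. The lemma therefore holds on the set
$\mathcal B$ of states with $\|q_\cI\|\ge\vartheta\|q\|$ and
$\|q\|\ge A_\vartheta$, for some constant $A_\vartheta$. Starting from such a
state, $\EE\int_0^1\langle qDq\rangle dt\ge\nu\delta A/2$. Starting from rest,
$\EE\int_0^t\langle qDq\rangle dt'\le\Sigma t/2$. By the Markov property, for
$t\ge1$,
\begin{equation*}
\int_0^t\EE\big[\|q\|\,{\bf 1}_{\mathcal B}\big]dt'\le C_\vartheta\,t .
\end{equation*}
Since $\EE\|q(t')\|^4\le Ct'^2$, H\"older's inequality gives
\begin{equation*}
\int_0^t\EE\|q_\cI\|^2dt'\le C\vartheta^2t^2+C_\vartheta\,t^{5/3}.
\end{equation*}
As $\vartheta$ is arbitrary, $\Delta_\cI\to0$. This completes the proof.

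In conclusion, the $3/2$ and $1/8$ laws follow from the forced CHM equation
itself, with error bounds that involve only ratios of the forcing and damping
scales to each other and to $\ell$. Energy could remain in the inertial range
only in the form of a vortex array, and every such array breaks up.

The result has definite limits. The walls and the irrational shape are
essential to the proof, as they exclude parallel flows and degenerate shells,
so the general doubly periodic box is not covered. Neither are strictly
band-limited forcing, the limiting model $\lambda=\infty$, or the fixed-order
dissipation for which \cite{BCPW,JW} state their hypothesis. The constants
$L_0$ and $C$ are not explicit. In (c) the basin is fixed as $t\to\infty$, so a
condensate may form. Finally, the argument does not establish the locality of
the transfer, the $k^{-5/3}$ spectrum, or the vortex statistics observed in
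\cite{BDM}.

\end{document}
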